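\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}{Remark}

\title{Recoloring bounded treewidth graphs greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices and let $k \geq tw(G)+2$, where $tw(G)$ is the treewidth. Bonamy and Bousquet (2013) proved that any two proper $k$-colorings of $G$ are linked by at most $2(n^2+n)$ single-vertex recolorings, with all intermediate colorings proper. We give a short, self-contained proof, with the bound $2n^2$. It rests on a monotonicity property of the greedy coloring algorithm on chordal graphs.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one asks whether a solution can be turned into another by small changes that never violate the constraints, and how many changes are needed (see~\cite{Heuvel} for a survey). Here the solutions are the colorings of a graph.

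Throughout, $G=(V,E)$ has $n$ vertices and $[k]=\{1,\ldots,k\}$. A \emph{$k$-coloring} of $G$ is a map $V \to [k]$ which is \emph{proper}, that is, which gives different colors to the two ends of each edge. The \emph{recoloring graph} $R_k(G)$ has one vertex for each $k$-coloring, and an edge between any two colorings that disagree on a single vertex. When it is connected, $G$ is called \emph{$k$-mixing}, and the diameter of $R_k(G)$ is the \emph{$k$-recoloring diameter} of $G$.

A graph is $k$-mixing as soon as $k$ exceeds its degeneracy by at least two~\cite{Cereceda,Dyer}, and in particular when $k \geq tw(G)+2$. Under the latter condition, Bonamy, Johnson, Lignos, Patel and Paulusma~\cite{BJLPP} showed that chordal graphs have at most quadratic recoloring diameter. Bonamy and Bousquet~\cite[Theorem~2]{BB13} (see also~\cite{BB18}) extended this to all graphs, with the bound $2(n^2+n)$. We reprove their theorem in the following form.

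\begin{theorem}\label{thm:tw}
Let $G$ be a graph on $n$ vertices and let $k \geq tw(G)+2$. Then $R_k(G)$ is connected and has diameter at most $2n^2$.
\end{theorem}

Cliques show that the condition on $k$ cannot be weakened, and the $3$-colorings of paths show that the quadratic order cannot be lowered~\cite{BJLPP}.

We know of two earlier proofs of a quadratic bound. The original one normalizes a tree decomposition, partitions the vertices into families, and maintains a coherence condition on these families through a recursive procedure that eliminates a color. It ends by merging each family and recoloring a clique. Feghali~\cite{Feghali} found a shorter proof, which reduces to the chordal case by identifying vertices that share a bag and a color (see also~\cite[Section~2]{BBH}). The resulting chordal graph depends on the coloring. So that route needs both the theorem for chordal graphs and a further argument to link the two colorings it produces.

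Our proof uses no earlier recoloring result, identifies no vertices, and has no recursive recoloring procedure. The colorings we pass through are given directly: keep the initial colors on the first $i$ vertices of an elimination ordering, and color the other vertices greedily. To go from $i$ to $i-1$, we raise some colors, recolor the $i$-th vertex, and lower some colors. The only point that needs work is an inequality between two runs of the greedy algorithm (Lemma~\ref{lem:monotone}), which we have not seen elsewhere.

The overall schedule is due to Bonamy and Bousquet~\cite{BB13}: vertices are treated one at a time, each step frees a color among the treated vertices, and each of these is recolored at most twice per step. The greedy coloring of a chordal graph was already used as a common target by Bousquet and Bartier~\cite{BousquetBartier}.

\section{Preliminaries}

We write $d(\alpha,\beta)$ for the distance between two colorings in $R_k(G)$. For two maps $f,g : V \to [k]$, we write $f \leq g$ if $f(x) \leq g(x)$ for every vertex $x$.

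It is well known that every vertex can move straight to its target color when the relation ``$x$ has to wait for $y$'' has no circuit (see~\cite{CCC}, or the proof of~\cite[Lemma~3]{BB13} for cliques). We need the following special case.

\begin{lemma}\label{lem:comparable}
If $\alpha \leq \beta$ are two $k$-colorings of $G$ that differ on $s$ vertices, then $d(\alpha,\beta) \leq s$.
\end{lemma}

\begin{proof}
Suppose $s>0$. Among the vertices where $\alpha$ and $\beta$ differ, choose $x$ with $\beta(x)$ maximum. A neighbor $y$ of $x$ satisfies either $\alpha(y)=\beta(y) \neq \beta(x)$ or $\alpha(y)<\beta(y) \leq \beta(x)$. So $x$ can be recolored with $\beta(x)$. The new coloring is still at most $\beta$, and we repeat.
\end{proof}

\section{Bounded treewidth graphs}

We now prove Theorem~\ref{thm:tw}. Fix $k \geq tw(G)+2$. By definition of treewidth, there is a tree whose nodes carry subsets of $V$ of size at most $k-1$, called \emph{bags}, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a non-empty subtree. Let $H$ be the supergraph of $G$ on $V$ in which two vertices are adjacent when they share a bag. We use only one property of $H$, the classical existence of a perfect elimination ordering.

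\begin{remark}\label{rem:order}
There is an order $v_1,\ldots,v_n$ on $V$ such that, for every $j$, the set $N_j$ of neighbors of $v_j$ in $H$ that precede $v_j$ is a clique of $H$ of size at most $k-2$.
\end{remark}

\begin{proof}
Root the tree, let $B_x$ be the bag containing $x$ that is closest to the root, and sort the vertices by non-decreasing depth of $B_x$. If $y$ precedes $x$ and both lie in a bag $B$, then $B_x$ is on the path from $B$ to $B_y$, so $y \in B_x$. Hence $N_j \subseteq B_{v_j} \setminus \{v_j\}$.
\end{proof}

Fix such an order, and let $V_i=\{v_1,\ldots,v_i\}$ for $0 \leq i \leq n$. From now on, cliques are (possibly empty) cliques of $H$, whereas colorings need only be proper on $G$.

\subsection{Greedy extensions}

Let $P \subseteq [k]$ be a set of at least $k-1$ colors and let $\varphi : V_i \to P$ be any map, proper or not. The \emph{greedy extension of $\varphi$ in $P$} is the map $f : V \to P$ that agrees with $\varphi$ on $V_i$ and satisfies
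\[
f(v_j)=\min \bigl(P \setminus f(N_j)\bigr) \qquad \text{for } j=i+1,\ldots,n.
\]
It exists because $|N_j| \leq k-2$. A vertex outside $V_i$ avoids the colors of its earlier neighbors, which gives the following.

\begin{remark}\label{rem:conflict}
If a greedy extension of a map on $V_i$ gives the same color to both ends of an edge of $H$, then both ends are in $V_i$.
\end{remark}

We now show that replacing a color by a larger one, and withdrawing it from the palette, can only raise the greedy extension. For two colors $a<b$, let $\rho_{ab} : [k] \to [k] \setminus \{a\}$ send $a$ to $b$ and fix the other colors.

\begin{lemma}\label{lem:monotone}
Let $\varphi : V_i \to [k]$ and let $a<b$ be two colors. Let $f$ be the greedy extension of $\varphi$ in $[k]$, and let $g$ be the greedy extension of $\rho_{ab} \circ \varphi$ in $[k] \setminus \{a\}$. Then $f \leq g$.
\end{lemma}

\begin{proof}
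Fix $m \in [k]$ and call a color \emph{low} if it is at most $m$. For a clique $K$, we count the low colors that $K$ leaves available in each of the two palettes:
\[
p(K)=\bigl|[m] \setminus f(K)\bigr|, \qquad q(K)=\bigl|[m] \setminus (g(K) \cup \{a\})\bigr|.
\]
We prove by induction on $j=i,\ldots,n$ that:
\begin{enumerate}[(i)]
\item for every $x \in V_j$, if $g(x)$ is low then $f(x)$ is low;
\item for every clique $K \subseteq V_j$, we have $p(K) \geq q(K)$.
\end{enumerate}
Since $m$ is arbitrary, the lemma follows from (i) with $j=n$.

On $V_i$ we have $g=\rho_{ab} \circ f \geq f$, and a color other than $a$ that appears in $f(K)$ also appears in $g(K)$. So (i) and (ii) hold for $j=i$.

Let $j>i$. Since $N_j$ is a clique contained in $V_{j-1}$, we have $p(N_j) \geq q(N_j)$. By the greedy rule, $f(v_j)$ is low exactly when $p(N_j)>0$, and $g(v_j)$ is low exactly when $q(N_j)>0$. This gives (i), and also
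\[
p(N_j \cup \{v_j\})=\max(p(N_j)-1,0) \geq \max(q(N_j)-1,0)=q(N_j \cup \{v_j\}).
\]

Every clique in $V_j$ that contains $v_j$ is a subset of $N_j \cup \{v_j\}$. So, to get (ii), it is enough to check that the inequality $p \geq q$ survives the deletion of a vertex $x$ from a clique $K \subseteq V_j$. Such a deletion increases each of $p$ and $q$ by $0$ or $1$. Suppose that $q$ increases, that is, $g(x)$ is low and $g(x) \notin g(K \setminus \{x\})$. Then $f(x)$ is low by (i). If some $y \in K \setminus \{x\}$ had $f(y)=f(x)$, then $x$ and $y$ would be in $V_i$ by Remark~\ref{rem:conflict}, and so $g(y)=g(x)$, a contradiction. Hence $p$ increases as well.
\end{proof}

\subsection{Obtaining the greedy coloring}

Let $\alpha$ be a $k$-coloring of $G$. For $0 \leq i \leq n$, let $\alpha_i$ be the greedy extension in $[k]$ of the restriction of $\alpha$ to $V_i$. By Remark~\ref{rem:conflict}, each $\alpha_i$ is a $k$-coloring of $G$. We have $\alpha_n=\alpha$, while $\alpha_0$ is the greedy coloring of $H$ and does not depend on $\alpha$.

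\begin{lemma}\label{lem:step}
For $1 \leq i \leq n$, we have $d(\alpha_i,\alpha_{i-1}) \leq 2(n-i)+1$.
\end{lemma}

\begin{proof}
The colorings $\alpha_i$ and $\alpha_{i-1}$ agree on $V_{i-1}$, and each is the greedy extension in $[k]$ of its own restriction to $V_i$. If they agree on $v_i$, they are equal. Otherwise, let $a<b$ be the two colors they give to $v_i$. Then $\rho_{ab} \circ \alpha_i$ and $\rho_{ab} \circ \alpha_{i-1}$ have the same restriction to $V_i$. Let $g$ be the greedy extension of this restriction in $[k] \setminus \{a\}$.

For $t \in \{i-1,i\}$, let $\beta_t$ be equal to $\alpha_t$ on $V_i$ and to $g$ elsewhere (see Fig.~\ref{fig:step}). Note that $\rho_{ab} \circ \beta_t=g$. So an edge of $G$ that is monochromatic in $\beta_t$ would be monochromatic in $g$. By Remark~\ref{rem:conflict} it would lie in $V_i$, which is impossible as $\alpha_t$ is proper. Thus $\beta_t$ is a $k$-coloring of $G$.

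Lemma~\ref{lem:monotone} gives $\alpha_t \leq g$, hence $\alpha_t \leq \beta_t$. By Lemma~\ref{lem:comparable}, $d(\alpha_t,\beta_t) \leq n-i$ for both values of $t$. Finally, $\beta_i$ and $\beta_{i-1}$ differ only on $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:step}, every $k$-coloring of $G$ is at distance at most
\[
\sum_{i=1}^n \bigl(2(n-i)+1\bigr)=n^2
\]
from the greedy coloring of $H$. So any two $k$-colorings are at distance at most $2n^2$.
\end{proof}

\begin{figure}[ht]
\centering
$\begin{array}{c|cc|c|ccc}
 & v_1 & v_2 & v_3 & v_4 & v_5 & v_6 \\ \hline
\alpha_3 & 2 & 1 & 1 & 2 & 3 & 1 \\
\beta_3  & 2 & 1 & 1 & 2 & \mathbf{4} & \mathbf{3} \\
\beta_2  & 2 & 1 & \mathbf{3} & 2 & 4 & 3 \\
\alpha_2 & 2 & 1 & 3 & 2 & \mathbf{1} & 3
\end{array}$
\caption{The step $i=3$ on the cycle $v_1v_2v_4v_6v_5v_3$, with $k=4$, $a=1$ and $b=3$. Two vertices are adjacent in $H$ when their indices differ by $1$ or $2$. Changes from the previous row are in bold.}
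\label{fig:step}
\end{figure}

\section{Further work}

A graph is \emph{$r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbors. For fixed treewidth, the quadratic bound is a case of the following conjecture, which to our knowledge is still open (see~\cite{ZhengLu} for a recent account).

\begin{conjecture}[Cereceda~\cite{Cereceda}]
For fixed $r$ and $k \geq r+2$, the $k$-recoloring diameter of $r$-degenerate graphs is $O(n^2)$.
\end{conjecture}

Bousquet and Heinrich~\cite{BousquetHeinrich} proved the bound $O(n^{r+1})$. Greedy extensions make sense along any degeneracy ordering, and Lemma~\ref{lem:monotone} is the only place where we use that the sets $N_j$ are cliques. That lemma does need the assumption. On the path $v_1v_4v_3v_2$, with $k=4$, $i=1$, $\varphi(v_1)=a=1$ and $b=3$, the values of $f$ on $v_1,\ldots,v_4$ are $1,1,2,3$ and those of $g$ are $3,2,3,2$. Is there another extension rule for degenerate graphs, or just for planar graphs, under which changing one precolored vertex costs only a linear number of recolorings?

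\end{document}
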